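# Closed Subsequence Mining and Subsequence Dualization in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed and maximal frequent subsequences are the standard summaries of a sequence database. Buzzega, Conte, Kobayashi, Kurita and Punzi (PODS 2025) proved that neither can be listed in output-polynomial time unless P = NP. In their instances a pattern must occur in every input string. This leaves open the case of low frequency thresholds, as well as the border-based methods that work for itemsets.

We give output-sensitive algorithms for both. First, the closed frequent subsequences can be listed in incremental quasi-polynomial time for every fixed or polylogarithmic threshold, over any alphabet, and also for sequences of itemsets. In contrast, finding another maximal frequent subsequence is NP-hard already at threshold two. Second, dualization in the subsequence order can be solved in quasi-polynomial time, which extends the quasi-polynomial dualization of Fredman and Khachiyan from sets to strings. It follows that, for every threshold, the maximal frequent and the minimal infrequent subsequences can be listed together in incremental quasi-polynomial time. Under the Exponential Time Hypothesis (ETH), this cannot be improved to polynomial time.

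## 1 Introduction

A pattern is *frequent* in a database if at least $t$ records contain it. There are usually too many frequent patterns to report, so one asks for a summary. The *maximal* frequent patterns determine which patterns are frequent, and the *closed* ones also determine their frequencies. These summaries can still be exponentially large, so mining algorithms are measured against the size of their output.

For itemsets the situation is well understood. Closed frequent itemsets can be listed with polynomial delay [21]. Finding another maximal frequent itemset is NP-hard [5], but it is easy for fixed $t$, since every solution is an intersection of $t$ records. For trees, mining is hard even with two records [13]; see [15] for trees of small height.

Much less is known for sequences, introduced by Agrawal and Srikant [1]. CloSpan [23] and BIDE [22] are widely used to mine closed sequences, but we know of no output-sensitive bound for them. Arimura and Uno [2] obtain polynomial time per pattern for a weaker notion of closedness, based on positions of occurrences. For the usual notion, output-sensitive algorithms are known for the *maximal common subsequences* (MCSs) of two strings [7] and of a constant number of strings [6]. Buzzega et al. [6] also proved that, for an unbounded number $k$ of strings, finding another MCS is NP-hard.

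The MCSs are the closed, and also the maximal, frequent subsequences at threshold $t=k$. Thus [6] settles the highest threshold. It does not say whether one can list, for instance, all closed subsequences of a database ($t=1$).

In this paper we show that one can, in output-quasi-polynomial time. The same technique gives a quasi-polynomial dualization algorithm for strings. Together with some reductions, this determines which of the basic subsequence mining problems have output-quasi-polynomial algorithms.

### 1.1 Borders and dualization

The maximal frequent patterns form the *positive border* of a database, and the minimal infrequent patterns form its *negative border* [18]. *Dualization* asks, given part of each border, for a pattern that neither part classifies. Solving it repeatedly lists both borders. This scheme is called joint generation [4, 11], or Dualize and Advance [10].

For itemsets, dualization is the minimal transversal problem for hypergraphs. Fredman and Khachiyan [9] solved it in time $M^{o(\log M)}$, where $M$ is the input size. Kobayashi, Kurita and Wasa [14] recently showed that it has no polynomial algorithm under ETH. Quasi-polynomial algorithms extend to certain products of posets [8] and to pattern languages that can be suitably embedded in a Boolean lattice [19].

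The subsequence order is not a lattice, and two strings can already have exponentially many MCSs. We know of no earlier quasi-polynomial dualization algorithm for it. The negative border of a single string, that is, its set of minimal absent subsequences, is studied in [16].

**The complexity of enumeration algorithms.** Let $L$ be the input size. An algorithm is *output-quasi-polynomial* if it lists all $N$ solutions in time $2^{\mathrm{polylog}(L+N)}$. It is *incremental quasi-polynomial* if, given any $N$ solutions, it finds another one or reports that none exists within the same bound. We write $\lg x=\lceil\log_2(x+2)\rceil$.

### 1.2 Problem definitions and results

A *database* is a list $\mathcal S=(S_1,\dots,S_k)$ of strings over an alphabet $\Sigma$, which is part of the input. The *support* $\operatorname{supp}(X)$ of a string $X$ is the set of indices $a$ such that $X$ is a subsequence of $S_a$. For a threshold $1\le t\le k$, the string $X$ is *frequent* if $|\operatorname{supp}(X)|\ge t$. It is *closed* if its support is nonempty and no proper supersequence has the same support. For a list $\mathcal A$ we put $\|\mathcal A\|=\sum_{A\in\mathcal A}(|A|+1)$, and we let $L=\|\mathcal S\|+|\Sigma|$.

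**Problem 1 (Closed Mining, Maximal Mining).** Given $\mathcal S$ and $t$, list the closed, respectively the maximal, frequent subsequences.

Our first main result is the following.

**Theorem 1.** *Given $N$ closed frequent subsequences, we can find another one, or report that none exists, in time $L^{O(t+\lg N)}$. If the given ones include all maximal frequent subsequences, the time is $L^{O(\lg N)}$ for every $t$. Both statements also hold for sequences of itemsets.*

The second main result concerns dualization.

**Problem 2 (Subsequence Dualization).** We are given lists $\mathcal A$ and $\mathcal B$ of strings such that no member of $\mathcal B$ is a subsequence of a member of $\mathcal A$. Find a string that is neither a subsequence of a member of $\mathcal A$ nor a supersequence of a member of $\mathcal B$, or report that none exists.

**Theorem 2.** *Subsequence Dualization can be solved in time $M^{O(\lg|\mathcal A|+\lg|\mathcal B|)}$, where $M=\|\mathcal A\|+\|\mathcal B\|+|\Sigma|$.*

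**Problem 3 (Minimal Infrequent Mining, Border Mining).** Given $\mathcal S$ and $t$, list the minimal infrequent strings, respectively the members of both borders.

**Corollary 3.** *For every threshold, Border Mining can be solved in time $(L+N)^{O(\lg N)}$ per new solution, where $N$ solutions are already known. Moreover, if there are $N$ closed frequent strings and $N^-$ minimal infrequent strings, then Closed Mining and Maximal Mining can be solved in total time $(L+N+N^-)^{O(\lg(N+N^-))}$.*

In particular, the MCSs of any number of strings can be listed in time quasi-polynomial in the sizes of the input and of the two borders. At low thresholds, the negative border can also be listed on its own.

**Theorem 4.** *Given $N$ minimal infrequent strings, we can find another one, or report that none exists, in time $(L+N)^{O(t\lg(k+N))}$.*

The restrictions in these statements are needed.

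**Theorem 5.**

*(a) For every fixed $t\ge2$, it is NP-complete to decide whether a given set of maximal frequent subsequences is incomplete.*

*(b) For $t=k$, it is NP-complete to decide whether a given set of minimal infrequent strings is incomplete.*

*(c) Under ETH, there is $\delta>0$ such that neither Closed Mining nor Minimal Infrequent Mining can be solved in total time $2^{\delta t}\,2^{\mathrm{polylog}(L+N)}$.*

*(d) Under ETH, for every fixed $t\ge1$, neither Minimal Infrequent Mining nor Border Mining can be solved in total time $x^{o(\sqrt{\log x/\log\log x})}$, where $x=L+N$. Subsequence Dualization has no polynomial-time algorithm under ETH.*

Parts (a) and (b) both differ from the itemset case, where minimal infrequent sets can be listed in incremental quasi-polynomial time at every threshold [5]. Parts (c) and (d) rely on [6] and [14]. Table 1 collects the results.

| Problem | $t$ fixed or polylogarithmic | $t$ arbitrary |
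|---|---|---|
| Closed Mining | **Inc-QP** | No OQP [6] |
| Maximal Mining | **No OQP** for $t\ge2$ | No OQP [6] |
| Minimal Infrequent Mining | **Inc-QP**, **No OP** | **No OQP** |
| Border Mining | **Inc-QP**, **No OP** | **Inc-QP**, **No OP** |

*Table 1. New results are in bold. Inc-QP means incremental quasi-polynomial time. No OQP means no output-quasi-polynomial algorithm unless NP has quasi-polynomial algorithms. No OP means no output-polynomial algorithm under ETH.*

All our algorithms rest on one fact. To certify that a maximal string lies below none of $N$ given strings, it suffices to examine $O(\log N)$ one-letter insertions, chosen by majority votes. The votes follow the halving algorithm of online learning [17]. The insertions are those that do not move a leftmost embedding, which BIDE [22] also uses for pruning. Enlarging a support by one string at a time, as we do in Section 4, is in the spirit of Berge's method for transversals [3].

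### 1.3 Another solution and enumeration

Repeatedly finding another solution lists all solutions. Conversely, suppose that an enumeration algorithm has a known bound on its total time. To test whether a list of $N_0$ solutions is complete, run the algorithm for the time allowed for $N_0$ solutions. If it halts, compare the two lists. Otherwise the given list is incomplete. This standard argument (see [6, Section 1.3]) turns Theorem 5(a) and (b) into the corresponding entries of Table 1.

## 2 Preliminaries

We write $X\sqsubseteq Y$, and say that $Y$ *contains* $X$, if $X$ is a subsequence of $Y$. We write $X\sqsubset Y$ if also $X\ne Y$. The empty string is $\varepsilon$, and $\Sigma$ is nonempty. Lists may have repeated members. A list of $x\le 2^{\lg x}$ members is empty after at most $\lg x$ steps that each discard at least half of it.

If $X\sqsubset Y$, then some one-letter insertion into $X$ is still contained in $Y$. Hence the following take polynomial time:

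- extending a frequent string to a maximal frequent one;
- shrinking an infrequent string to a minimal infrequent one;
- extending a string with nonempty support to a closed string with the same support, which we call *a closure* of it.

Every maximal frequent string is closed. For a nonempty set $T\subseteq\{1,\dots,k\}$, an *MCS of $T$* is a maximal string whose support includes $T$.

For $P\sqsubseteq Z$, let $Z/P$ be what remains of $Z$ after removing its shortest prefix that contains $P$. Greedy matching gives the following.

**Observation 1.**

*(a) $PQ\sqsubseteq Z$ if and only if $P\sqsubseteq Z$ and $Q\sqsubseteq Z/P$.*

*(b) Let $B'$ be what remains of $B$ after removing its longest prefix contained in $P$. Then $B\sqsubseteq PQ$ if and only if $B'\sqsubseteq Q$.*

A *condition* on an unknown string $Q$ is a statement $UQ\sqsubseteq W$, $UQ\not\sqsubseteq W$ or $W\sqsubseteq UQ$, where $U$ and $W$ are given strings.

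**Lemma 1.** *Given $r\ge1$ conditions whose strings have length at most $\ell$, we can find a solution of length at most $r(\ell+1)$, or report that there is no solution, in time $(\ell+|\Sigma|+2)^{O(r)}$.*

*Proof.* Each condition is checked by a deterministic automaton that reads $UQ$. For the first two kinds, its state is the length of the shortest prefix of $W$ containing the text read so far, or $|W|+1$ if there is none. For the third kind, its state is the length of the longest prefix of $W$ contained in that text.

We run breadth-first search in the product automaton, which has at most $(\ell+2)^r$ states. No component ever decreases, and along a shortest solution every letter changes the state. This gives the length bound. ∎

## 3 Few insertions and few deletions suffice

Suppose that a letter $d$ occurs in $Z/P$ before the first $c$. Whenever $Z$ contains $PcQ$, it then also contains $PdcQ$, whatever $Q$ is. We show that, for all but one choice of $c$, a single letter $d$ works in this way for half of a given list.

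**Lemma 2.** *Let $\mathcal Z$ be a list of strings of length at most $n$, and let $h=\lg|\mathcal Z|$. In time $(n+|\Sigma|+2)^{O(h)}$ we can compute a family of pairs $(P,E)$ with the following properties. In each pair, $|P|\le n+1$, and $E$ is a set of at most $h$ strings, each obtained from $P$ by inserting one letter. For every nonempty set $H\subseteq\Sigma^*$, some pair satisfies both of the following.*

*(a) Some member of $H$ begins with $P$, and no member of $H$ begins with a string of $E$.*

*(b) Either $P\in H$, or for all $Z\in\mathcal Z$ and all $Q$, if $PQ\sqsubseteq Z$ then $UQ\sqsubseteq Z$ for some $U\in E$.*

*Proof.* We build a tree, independent of $H$, whose nodes are triples $(P,\mathcal Z',E)$. The members of the sublist $\mathcal Z'$ of $\mathcal Z$ are called *alive*. The root is $(\varepsilon,\mathcal Z,\emptyset)$, and a node is a leaf if $\mathcal Z'$ is empty. We maintain two invariants.

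- (I1) Every alive string contains $P$.
- (I2) If $Z\in\mathcal Z$ is not alive and $PQ\sqsubseteq Z$, then $UQ\sqsubseteq Z$ for some $U\in E$.

Consider an internal node and two distinct letters $c,d$. An alive string $Z$ *prefers $d$ to $c$* if $c$ does not occur in $Z/P$, or if $d$ occurs in $Z/P$ before the first $c$. Every alive string prefers $d$ to $c$ or $c$ to $d$. So we can orient each pair of letters as $d\to c$ in such a way that at least half of the alive strings prefer $d$ to $c$.

Every tournament has a Hamiltonian path [20], which can be found by inserting the vertices one at a time. Let $c_1\to c_2\to\dots\to c_{|\Sigma|}$ be such a path. Write $Ec=\{Uc:U\in E\}$. The node has one child for each letter:

- For $c_1$, the child has prefix $Pc_1$ and set $Ec_1$. It keeps the alive strings that contain $Pc_1$.
- For $c_i$ with $i\ge2$, the child has prefix $Pc_i$ and set $Ec_i\cup\{Pc_{i-1}c_i\}$. It keeps the alive strings that do not prefer $c_{i-1}$ to $c_i$. We call this step a *deviation*.

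A string $Z$ kept by a deviation has $c_i$ in $Z/P$, so (I1) is preserved. For (I2), let $Pc_iQ\sqsubseteq Z$, where $Z$ is not alive at the child. If $Z$ is not alive at the parent, we apply (I2) there with the suffix $c_iQ$. Otherwise, since $Pc_i\sqsubseteq Z$, we have $i\ge2$, and $c_{i-1}$ occurs in $Z/P$ before the first $c_i$. Then $Z/(Pc_{i-1}c_i)=Z/(Pc_i)$, and so $Pc_{i-1}c_iQ\sqsubseteq Z$.

By (I1), the depth is at most $n+1$. Each deviation discards at least half of the alive strings, so a path has at most $h$ deviations. A node is determined by its depth and by the positions and letters of its deviations. Hence there are at most $(n+2)((n+1)|\Sigma|+1)^h$ nodes. We output the pair $(P,E)$ of every node.

Now fix $H$ and walk down from the root. Stop if $P\in H$ or if the node is a leaf. Otherwise move to the child $Pc_i$ for the least $i$ such that some member of $H$ begins with $Pc_i$. If this is a deviation, no member of $H$ begins with $Pc_{i-1}$. Thus (a) holds throughout the walk. At the last node, (b) holds because $P\in H$ or by (I2). ∎

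For example, let $\mathcal Z=(\mathtt{aab},\mathtt{ab},\mathtt{ba})$. Two of the three strings prefer $\mathtt a$ to $\mathtt b$, so starting with $\mathtt b$ is a deviation. It leaves only $\mathtt{ba}$ alive and gives $E=\{\mathtt{ab}\}$. Indeed, if either of the other two strings contains $\mathtt bQ$, then it contains $\mathtt{ab}Q$.

The counterpart for deletions is simpler.

**Lemma 3.** *Let $P_0$ and all strings in a list $\mathcal B$ have length at most $m$, and let $h=\lg|\mathcal B|$. In time $(m+|\Sigma|+2)^{O(h)}$ we can compute a family of pairs $(P,D)$ with the following properties. In each pair, $P$ begins with $P_0$ and $|P|\le m$. The set $D$ has at most $h$ strings, each obtained from $P$ by deleting one letter that lies after $P_0$.*

*For every $X$ that begins with $P_0$ and has length at most $m$, there is a pair such that $X$ begins with $P$ and the following holds. Either $P=X$, or for all $B\in\mathcal B$ and all $Q$, if $B\sqsubseteq PQ$ then $B\sqsubseteq VQ$ for some $V\in D$.*

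*Proof.* We build a tree of triples $(P,\mathcal B',D)$ with root $(P_0,\mathcal B,\emptyset)$. A node is a leaf if $\mathcal B'$ is empty or $|P|=m$. We maintain the invariant that the required implication holds for every $B$ outside $\mathcal B'$.

Say that $B$ *waits for* $c$ if, in $B$, the longest prefix contained in $P$ is followed by $c$. Each $B$ waits for at most one letter. By Observation 1(b), if $B$ does not wait for $c$, then $B\sqsubseteq PcQ$ implies $B\sqsubseteq PQ$.

Let $c^*$ be a letter for which the largest number of members of $\mathcal B'$ wait. The child for $c^*$ is $(Pc^*,\mathcal B',Dc^*)$. For $c\ne c^*$, the child has prefix $Pc$ and set $Dc\cup\{P\}$, and it keeps only the members of $\mathcal B'$ that wait for $c$. The previous paragraph shows that the invariant is preserved.

A step with $c\ne c^*$ keeps at most half of $\mathcal B'$. So a path has at most $h$ such steps, and the nodes are counted as in Lemma 2. We output the pair of every node. Following the letters of $X$, we reach either $P=X$ or a leaf with $|P|<m$, where $\mathcal B'$ is empty. ∎

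## 4 Closed Mining in quasi-polynomial time

### 4.1 Databases of strings

Finding another MCS of a set $T$ is NP-hard in general [6]. We show that it can be done in quasi-polynomial time when a few *guides* keep the search among the common subsequences of $T$.

**Lemma 4.** *Let $T\subseteq\{1,\dots,k\}$ be nonempty, and let $\mathcal Z$ be a list of strings whose supports include $T$. Let $G_1,\dots,G_g$, with $g\ge1$, be strings of length at most $L$ such that the support of each of their common subsequences includes $T$. Suppose that some MCS $X$ of $T$ is contained in every $G_j$ and is not in $\mathcal Z$. Then, in time $L^{O(g+\lg|\mathcal Z|)}$, we can find a string whose support includes $T$ and which is contained in no member of $\mathcal Z$.*

*Proof.* Apply Lemma 2 to $\mathcal Z$. For each pair $(P,E)$, first test whether $P$ itself has the required properties. Then, for every choice of indices $a_U\in T$ for $U\in E$, use Lemma 1 to solve the conditions

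$$PQ'\sqsubseteq G_j\quad(1\le j\le g),\qquad UQ'\not\sqsubseteq S_{a_U}\quad(U\in E)\tag{1}$$

for $Q'$, and test $PQ'$. There are at most $k^{\lg|\mathcal Z|}$ choices per pair and at most $g+\lg|\mathcal Z|$ conditions per choice. This gives the time bound.

To see that some test succeeds, take the pair that Lemma 2 provides for $H=\{X\}$. If $P=X$, the first test succeeds: by maximality, a member of $\mathcal Z$ containing $X$ would equal $X$.

Otherwise write $X=PQ$. For each $U\in E$ we have $X\sqsubset UQ$, so by maximality there is $a_U\in T$ with $UQ\not\sqsubseteq S_{a_U}$. For this choice, $Q$ satisfies (1).

Let $Q'$ be any solution of this system. The guides ensure that the support of $PQ'$ includes $T$. Suppose that $PQ'\sqsubseteq Z$ for some $Z\in\mathcal Z$. By Lemma 2(b), some $U\in E$ satisfies $UQ'\sqsubseteq Z\sqsubseteq S_{a_U}$. This contradicts (1). ∎

It remains to find guides. The known closed strings supply them.

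**Lemma 5.** *Let $\mathcal K$ be a proper subset of the closed frequent strings, and let $X$ be a longest closed frequent string outside $\mathcal K$.*

*(a) If $X$ is maximal frequent, then it is an MCS of some set of $t$ indices.*

*(b) Otherwise, there are $Y\in\mathcal K$ and an index $s$ such that $X\sqsubseteq Y$ and $X$ is an MCS of $\operatorname{supp}(Y)\cup\{s\}$.*

*Proof.* For (a), take any $t$ indices in $\operatorname{supp}(X)$. A proper supersequence of $X$ common to these $t$ strings would be frequent.

For (b), some closed frequent string properly contains $X$, for instance a maximal frequent one. Among these, choose $Y$ with support of the largest size. It is longer than $X$, so $Y\in\mathcal K$. As $X$ is closed, there is $s\in\operatorname{supp}(X)\setminus\operatorname{supp}(Y)$.

Put $T=\operatorname{supp}(Y)\cup\{s\}$, so that $T\subseteq\operatorname{supp}(X)$. If a proper supersequence of $X$ had support including $T$, then a closure of it would contradict the choice of $Y$. ∎

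*Proof of Theorem 1 for strings.* Let $\mathcal K$ be the set of the $N$ given strings. We run the algorithm of Lemma 4 in the following cases:

1. for each set $T$ of $t$ indices, with the strings $S_a$, $a\in T$, as guides;
2. for each $Y\in\mathcal K$ and each index $s$, with $T=\operatorname{supp}(Y)\cup\{s\}$ and guides $Y,S_s$.

In each run, $\mathcal Z$ consists of the members of $\mathcal K$ whose support includes $T$.

If a run returns a string, we output a closure of it. Its support includes $T$, so it is frequent. It is not in $\mathcal Z$, and hence not in $\mathcal K$. If $\mathcal K$ is incomplete, Lemma 5 shows that the hypothesis of Lemma 4 holds in some run. So if no run returns a string, $\mathcal K$ is complete.

Step 1 takes time $k^tL^{O(t+\lg N)}=L^{O(t+\lg N)}$, and step 2 takes time $L^{O(\lg N)}$. If $\mathcal K$ includes all maximal frequent strings, then case (a) of Lemma 5 cannot occur, and we omit step 1. ∎

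### 4.2 Sequences of itemsets

In the model of [1], a sequence is a list $X=(X_1,\dots,X_m)$ of nonempty subsets of $\Sigma$, called its *elements*. Here $X\sqsubseteq Y$ means that $X_j\subseteq Y_{i_j}$ for all $j$, for some indices $i_1<\dots<i_m$. We now measure length, and the size $L$, by counting occurrences of items.

If $X\sqsubset Y$, we can add an item to an element of $X$, or insert a one-item element, and stay below $Y$. So closures are still computable in polynomial time. Observation 1(a), Lemma 5 and the proof of Theorem 1 carry over unchanged. Only Lemma 4 needs a new argument, because the next element has exponentially many possible values.

**Lemma 6.** *Lemma 4 holds for sequences of itemsets.*

*Proof.* Consider a prefix $P$, made of whole elements, and a nonempty list of alive sequences that contain $P$. For an alive $Z$ and an item $v$, let $f_Z(v)$ be the index of the first element of $Z/P$ containing $v$, or $\infty$ if there is none. Let $I$ be a nonempty itemset and let $v\in I$. The pair $(v,d)$ is

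- a *strict challenge* to $I$ if $f_Z(d)<f_Z(v)$ for at least half of the alive $Z$;
- a *weak challenge* to $I$ if $d\notin I$ and $f_Z(d)\le f_Z(v)$ for at least half of the alive $Z$.

At most one nonempty itemset is unchallenged. Indeed, suppose that $I\neq I'$ both are. Without loss of generality there is $d\in I'\setminus I$. Take $v\in I$. Since $(v,d)$ is not a weak challenge to $I$, we have $f_Z(v)<f_Z(d)$ for more than half of the alive $Z$. Then $(d,v)$ is a strict challenge to $I'$, a contradiction.

Moreover, an unchallenged $I$ with $v\in I$ equals the set of items $d$ such that $f_Z(d)\le f_Z(v)$ for at least half of the alive $Z$. So we can find it in polynomial time by trying every $v$.

Now consider the following walk along $X$. It starts with $P$ empty and all of $\mathcal Z$ alive, and it stops when $P=X$ or no sequence is alive. Let $X_i$ be the element that follows $P$.

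- If $X_i$ is unchallenged, append it to $P$ and discard the alive sequences that do not contain the new $P$.
- Otherwise pick a challenge $(v,d)$ and *record* $(i,v,d)$ together with its type. Discard the sequences that satisfy its inequality, and leave $P$ unchanged.

There are at most $\lg|\mathcal Z|$ records. The records and the final number of elements of $P$ determine the walk. Thus we can try all $L^{O(\lg|\mathcal Z|)}$ possibilities without knowing $X$. As before, we test $P$ itself, which handles the case $P=X$.

Otherwise, no sequence is alive at the end and $X=PQ$ with $Q$ nonempty. Every recorded $i$ is the index of an element of $P$ or of the first element of $Q$. Consider sequences $X'=PQ'$ with $Q'$ nonempty. For a record $(i,v,d)$, let $\operatorname{ins}(X')$ be obtained by inserting the element $\{d\}$ just before $X'_i$, and let $\operatorname{add}(X')$ be obtained by adding $d$ to $X'_i$. For each record we try all indices $a,a'\in T$, and we require:

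1. $X'\sqsubseteq G_j$ for every $j$;
2. for each record, $v\in X'_i$ and $\operatorname{ins}(X')\not\sqsubseteq S_a$;
3. for each weak record, $\operatorname{add}(X')\not\sqsubseteq S_{a'}$.

We have $X\sqsubset\operatorname{ins}(X)$, and for weak records also $X\sqsubset\operatorname{add}(X)$. By maximality, $X$ meets these requirements for some choice of indices.

Let $X'$ meet them for this choice. By requirement 1, its support includes $T$. Suppose that $X'\sqsubseteq Z$ for some $Z\in\mathcal Z$. Since $Z$ contains $P$, it was discarded by a record $(i,v,d)$. Embed $(X'_i,X'_{i+1},\dots)$ in $Z/(X_1,\dots,X_{i-1})$, and let $X'_i$ be mapped to index $p$. Then $f_Z(d)\le f_Z(v)\le p$.

If $f_Z(d)<p$, then $\operatorname{ins}(X')\sqsubseteq Z$. Otherwise $f_Z(d)=f_Z(v)=p$, so the record is weak and $\operatorname{add}(X')\sqsubseteq Z$. Both cases are impossible, because $Z$ is contained in $S_a$ and in $S_{a'}$.

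Finally, we must find such an $X'$. Requirements 2 and 3 are preserved when elements of $Q'$ are enlarged. Fix embeddings of $Q$ in the sequences $G_j/P$, and replace each element of $Q$ by the intersection of its $g$ images. This gives a solution whose elements lie in the set $\Gamma$ of nonempty intersections of one element from each guide, and $|\Gamma|\le L^g$.

Over the alphabet $\Gamma$, each requirement is checked by a deterministic automaton with $O(L)$ states. It stores a greedy position and whether the first element of $Q'$ has been read. Breadth-first search in the product takes time $L^{O(g+\lg|\mathcal Z|)}$. ∎

This completes the proof of Theorem 1.

## 5 Dualization in the subsequence order

We prove one statement that covers Theorems 2 and 4. In it, supports and frequency refer to a list $\mathcal A=(A_1,\dots,A_k)$, possibly empty, and a threshold $t\ge1$. Given a list $\mathcal B$ of infrequent strings, we call a string *free* if it is infrequent and contains no member of $\mathcal B$.

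Insertions will certify that a string is infrequent, and deletions will certify that it avoids $\mathcal B$. A free string need not be both maximal and minimal among free strings. We therefore use insertions in a prefix, which is selected by Lemma 2, and deletions in the remainder, which we take as short as possible.

**Lemma 7.** *We can find a free string, or report that none exists, in time $M^{O(t(\lg k+\lg|\mathcal B|))}$, where $M=\|\mathcal A\|+\|\mathcal B\|+|\Sigma|+1$. The string found has length polynomial in $M$ and $t$.*

*Proof.* Let $n$ bound the lengths of the strings in $\mathcal A$ and $\mathcal B$. The algorithm tries every combination of the following:

- a pair $(P_0,E)$ from Lemma 2, applied to $\mathcal A$;
- a pair $(P,D)$ from Lemma 3, applied to $\mathcal B$, $P_0$ and $m=n+1$, where we write $P=P_0Y$;
- a string $B_U\in\mathcal B$ for each $U\in E$;
- a set $T_V$ of $t$ indices for each $V\in D$;
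- a set $K$ of fewer than $t$ indices.

It tests each $P_0$ and each $P$ for being free as soon as it is generated. For each full combination it puts $I=\bigcup_{U\in E}\operatorname{supp}(B_U)$ and solves the following conditions for $Q'$:

$$
\begin{aligned}
B_U&\sqsubseteq UYQ' &&(U\in E), &&(2)\\
VQ'&\sqsubseteq A_a &&(V\in D,\ a\in T_V), &&(3)\\
PQ'&\not\sqsubseteq A_a &&(a\in I\setminus K). &&(4)
\end{aligned}
$$

It then tests $PQ'$, and it returns any free string that it finds.

Since each $B_U$ is infrequent, $|I|\le(t-1)|E|$. Thus there are at most $t(\lg k+\lg|\mathcal B|)$ conditions. Lemmas 1–3 give the bounds on time and length. It remains to show that some test succeeds when the set $H$ of free strings is nonempty.

Let $(P_0,E)$ be the pair that Lemma 2 provides for $H$. If $P_0\in H$, we are done. Otherwise let $X$ be a shortest member of $H$ that begins with $P_0$.

Deleting from $X$ any letter after $P_0$ gives a string that is not free and still contains no member of $\mathcal B$. That string is therefore frequent. In particular, $|X|\le n+1$. Let $(P,D)$ be the pair that Lemma 3 provides for $X$. If $P=X$, we are done. Otherwise write $X=PQ=P_0YQ$.

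We now choose the remaining data.

- For $U\in E$, the string $UYQ$ contains $X$, so it is infrequent. By Lemma 2(a) it is not free. Hence it contains some $B_U\in\mathcal B$.
- For $V\in D$, the string $VQ$ is obtained from $X$ by deleting a letter after $P_0$, so it is frequent. Let $T_V$ consist of $t$ indices of its support.
- Let $K=\operatorname{supp}(X)$.

With these choices, $Q$ satisfies (2)–(4). We claim that every solution $Q'$ of this system makes $PQ'$ free.

Suppose that $PQ'=P_0YQ'\sqsubseteq A_a$. By Lemma 2(b), $UYQ'\sqsubseteq A_a$ for some $U\in E$. Then (2) gives $a\in I$, and (4) gives $a\in K$. So the support of $PQ'$ is included in $K$, and $PQ'$ is infrequent.

Suppose next that $B\sqsubseteq PQ'$ for some $B\in\mathcal B$. By Lemma 3, $B\sqsubseteq VQ'$ for some $V\in D$. By (3), $B$ is then frequent, contrary to the assumption on $\mathcal B$. This proves the claim. ∎

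*Proof of Theorem 2.* This is the case $t=1$ of Lemma 7. ∎

*Proof of Theorem 4.* Apply Lemma 7 with $\mathcal A=\mathcal S$ and with the given strings as $\mathcal B$. Each of these has length at most $L$. A minimal infrequent string outside $\mathcal B$ is free. Conversely, shrinking a free string gives a minimal infrequent string outside $\mathcal B$. ∎

*Proof of Corollary 3.* Let $\mathcal A$ and $\mathcal B$ be the known members of the positive and negative borders of $\mathcal S$, and apply Theorem 2. If the returned string is frequent in $\mathcal S$, extend it to a maximal frequent string, which cannot be in $\mathcal A$. Otherwise shrink it to a minimal infrequent string, which cannot be in $\mathcal B$.

Suppose that no string is returned. A maximal frequent string contains no member of $\mathcal B$, so it is contained in a member of $\mathcal A$ and equals it. Symmetrically, every minimal infrequent string is in $\mathcal B$.

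All border strings have length at most $L$, which gives the first bound. Once the positive border is complete, the second statement of Theorem 1 lists the remaining closed frequent strings. ∎

This procedure for the borders consults $\mathcal S$ only to test frequency. It therefore applies to any subsequence-closed set of strings given by a membership oracle and a unary bound on their length.

## 6 Hardness results

We now prove Theorem 5. Let $\phi$ be a 3-CNF formula with $v\ge4$ variables and $m\ge1$ distinct clauses, each on three distinct variables. The alphabet consists of the $2v$ literals. Put

$$F=x_1\bar x_1\,x_2\bar x_2\cdots x_v\bar x_v,\qquad F'=\bar x_1x_1\,\bar x_2x_2\cdots\bar x_vx_v.$$

The common subsequences of $F$ and $F'$ are exactly the strings whose variable indices strictly increase. We call them *partial assignments*, and we call those of length $v$ *assignments*.

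**Lemma 8.** *For each fixed $t\ge2$, we can construct in polynomial time a database whose maximal frequent strings are $m$ explicit strings together with the satisfying assignments of $\phi$.*

*Proof.* For a clause $C$, let $Z_C$ be $F$ with the three literals of $C$ deleted. An assignment is contained in $Z_C$ exactly when it falsifies $C$. The database has one copy of $F$, $t-1$ copies of $F'$, and $t$ copies of each $Z_C$. A string is then frequent if and only if it is a partial assignment or is contained in some $Z_C$.

The strings $Z_C$ have length $2v-3>v$, and no frequent string is longer. So they are maximal. Any other maximal frequent string is an assignment contained in no $Z_C$, that is, a satisfying assignment. Conversely, a frequent proper supersequence of an assignment must lie in some $Z_C$. Hence every satisfying assignment is maximal. ∎

The repeated strings are not essential. Appending a private letter to each string makes them distinct and does not change the frequent strings.

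**Lemma 9.** *We can construct in polynomial time $k=m+3$ strings whose minimal infrequent strings, for $t=k$, are $O(v^2+m)$ explicit strings together with the satisfying assignments of $\phi$.*

*Proof.* Following [6], let $W=(x_v\bar x_v\cdots x_1\bar x_1)^{v-1}$. Each period of $W$ can match any one letter of a partial assignment, but not two. So $W$ contains exactly those partial assignments that have length less than $v$.

For a clause $C$, let $abc$ be the negations of its literals, in order of index. Put $S_C=F_aF_bF_c$, where $F_y$ is $F$ with the letter $y$ deleted. The string $S_C$ does not contain $abc$: the letter $a$ cannot be matched before the second factor, so $b$ cannot be matched before the third, which lacks $c$. A partial assignment that does not contain $abc$ misses one of these three letters, so it is contained in one of the factors.

The database consists of $F$, $F'$, $W$ and all the strings $S_C$. Its common subsequences are the partial assignments of length less than $v$ that contain no such triple $abc$. The minimal infrequent strings are therefore the two-letter strings whose indices do not increase, the $m$ triples, and the satisfying assignments. ∎

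*Proof of Theorem 5.* Membership in either border can be checked in polynomial time, and border strings have length at most $L$. So both decision problems are in NP, and Lemmas 8 and 9 give (a) and (b).

For (c), we also use the reduction of [6, Section 3]. It maps a formula in which no variable occurs in every clause to $m+1$ strings and $v$ of their MCSs, such that another MCS exists if and only if the formula is satisfiable. The excluded formulas are decidable in polynomial time. For $t=m+1$, the MCSs are exactly the closed frequent strings.

In that reduction and in Lemma 9 we have $t\le m+3$. The instance and the known solutions have size polynomial in $m$. By Section 1.3, an algorithm as in (c) would decide 3-SAT in time $2^{\delta m+o(m)}$. For small $\delta$ this contradicts ETH, by the sparsification lemma [12].

For (d), we use the theorem of [14]: under ETH, the minimal transversals of a hypergraph cannot be listed in time $x^{o(\sqrt{\log x/\log\log x})}$, where $x$ is the combined size of input and output. Take a hypergraph on $\Sigma=\{1,\dots,v\}$ with at least one edge. For each edge, put into the database $t$ copies of the increasing string of the vertices outside that edge.

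A strictly increasing string is infrequent exactly when its letters form a transversal. Every other string contains an infrequent string $ij$ with $i\ge j$. So the negative border consists of the minimal transversals and at most $v^2$ further strings, and the positive border has at most $k$ strings. The lower bound transfers to both mining problems.

Finally, by the proof of Corollary 3, a polynomial algorithm for Subsequence Dualization would solve Border Mining in output-polynomial time. ∎

## 7 Conclusion

We have shown that the hardness of MCS enumeration does not extend to closed subsequence mining at low thresholds. Closed frequent subsequences and minimal infrequent strings can be listed in incremental quasi-polynomial time whenever the threshold is polylogarithmic. Maximal frequent subsequences are hard already at threshold two. At every threshold, the two borders can be listed together in incremental quasi-polynomial time, because the subsequence order admits quasi-polynomial dualization.

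Several questions remain open. We do not know whether Closed Mining is output-*polynomial* for fixed $t$, even for $t=1$. For dualization, our exponent is $O(\log M)$. This is slightly worse than that of [9] for sets, and the lower bound inherited from [14] is only about $\sqrt{\log M}$. Our lower bounds use unbounded alphabets, and we have extended only Theorem 1 to sequences of itemsets.
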